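\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}
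\title{Strange orbits of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra. Following Ra\"\i s, a coadjoint orbit is called strange if its stabilizer has a complementary subalgebra in $\g$. We prove that outside type $A$ the strange orbits are exactly the spherical ones. This was conjectured in [D.~Panyushev, The index of subalgebras and strange coadjoint orbits, arXiv:2605.28796] when the Borel subalgebra has index zero. In every type we show that the complement can be chosen to be an ideal of a parabolic subalgebra, and that being strange is constant along sheets, which answers a question from the same paper.
\end{abstract}

\maketitle

\noindent Key words: Strange Orbits, Frobenius Subalgebras, Kostant Cascade, Sheets.\\
AMS Classification: 17B08, 17B20, 14M27.

\section{Introduction}
The base field is $\C$. By the Lefschetz principle the three theorems below remain valid over any algebraically closed field of characteristic zero.

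\subsection{}
Let $\g$ be a semisimple Lie algebra and $G$ the corresponding simply connected group. Let $X$ be a homogeneous $G$-variety, and write $\g^x$ for the stabilizer of $x\in X$ in $\g$. A subalgebra $\fc$ of $\g$ is a \emph{complement} for $X$ if $\g=\fc\oplus\g^x$ for some $x\in X$. We do not assume that $\fc$ is algebraic.

A coadjoint orbit $\cO\subset\g^*$ is \emph{strange} if it has a complement. The name and the problem of finding these orbits go back to Ra\"\i s, see \cite[Section 4]{P2}. His motivation was that the transverse Poisson structure to such an orbit is at most quadratic \cite{Oh}.

\subsection{}\label{known}
Recall that $\cO$ is \emph{spherical} if a Borel subgroup has an open orbit in it. Panyushev proved that spherical orbits are strange (see \cite{S} and \cite[Section 4]{P2}). In \cite{P2} he also showed that if the nilpotent orbit of a sheet is strange then so is every orbit of that sheet, and he found several series of non-spherical strange orbits in $\mathfrak{sl}_n$.

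He conjectured that only spherical orbits are strange when the Borel subalgebra has index zero, that is, when $-1$ lies in the Weyl group. He also asked whether a sheet containing a strange orbit must contain a strange nilpotent orbit \cite[Question 3]{P2}.

\subsection{}\label{main}
We prove the conjecture, and we also settle types $D_{2n+1}$ and $E_6$, which it does not cover.

\begin{theorem}
Let $\g$ be simple and not isomorphic to any $\mathfrak{sl}_n$. A coadjoint orbit of $\g$ is strange if and only if it is spherical.
\end{theorem}

\subsection{}\label{structure}
The difficulty is that $\fc$ is an arbitrary subalgebra. The next result removes it. It applies in particular to coadjoint orbits, which carry the Liouville form.

\begin{theorem}
Let $\g$ be semisimple and let $X$ be a homogeneous $G$-variety with a non-zero invariant volume form. If $X$ has a complement, then it has one which is an ideal of a parabolic subalgebra $\p$ and contains the nilradical of $\p$.
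\end{theorem}

\subsection{}\label{sheets}
In type $A$ we do not obtain a closed list of strange orbits. We do obtain a finite test (Corollary \ref{test}), and the answer to Panyushev's question.

\begin{theorem}
Let $\g$ be simple. If one orbit of a sheet of $\g$ is strange, then all its orbits are strange.
\end{theorem}

\subsection{}
A related argument appears in the work of Fauquant-Millet and Lamprou \cite{FL}, which builds on \cite{FJ,J1,JL,TY}. They study a parabolic subalgebra by cutting its roots into Heisenberg sets. This gives a linear form $y$ with a visibly large orbit, whose codimension they compare with the number of $\langle ij\rangle$-orbits in the Dynkin diagram. Equality shows that $y$ is regular and leads to an adapted pair $(h,y)$.

We use the same count of $\langle ij\rangle$-orbits, recalled in \cite{FL}, as an obstruction. A complement as in Theorem \ref{structure} yields, through Heisenberg sets, an orbit that is too large unless the Dynkin diagram has a special shape (Proposition \ref{obstruction}). A relation $(\ad h)y=-y$, like that of an adapted pair, is used in type $A$, to pass to the nilpotent orbit of a sheet.

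Theorem \ref{structure} is proved by studying the logarithmic derivative of a relative invariant. That tool comes from the theory of prehomogeneous spaces \cite{SK} and from Knop's local structure theorem \cite{K}.

\section{Parabolic subalgebras and their Frobenius ideals}

\subsection{Notation}
Fix a Cartan subalgebra $\h$ and a Borel subalgebra $\fb\supset\h$. Let $\Delta^+$ be the set of positive roots, $2\rho$ their sum and $\pi$ the set of simple roots, numbered as in Bourbaki. The Killing form $(\ ,\ )$ identifies $\g^*$ with $\g$. For $\pi'\subset\pi$, let $\p_{\pi'}\supset\fb$ be the parabolic subalgebra whose Levi factor has simple roots $\pi'$.

For a Lie algebra $\fa$ and $y\in\fa^*$, set $\Phi_y(z,z')=y([z,z'])$. The kernel of $\Phi_y$ is the stabilizer $\fa^y$. One calls $\fa$ \emph{Frobenius} if some $\Phi_y$ is non-degenerate. A complement for a coadjoint orbit is Frobenius.

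\subsection{Heisenberg sets}\label{borel}
In this subsection $\g$ may be reductive. The Kostant cascade $\beta_\pi$ is a linearly independent set of positive roots. It comes with a partition $\Delta^+=\bigsqcup_{\beta\in\beta_\pi}H_\beta$, where $\beta\in H_\beta$, having the following properties (\cite[Lemma 2.2]{J1}, \cite[2.2.2]{FL}).
\begin{enumerate}
\item If $\alpha\in H_\beta\setminus\{\beta\}$, then $\beta-\alpha\in H_\beta\setminus\{\beta\}$.
\item If two positive roots have sum $\beta\in\beta_\pi$, then both lie in $H_\beta\setminus\{\beta\}$.
\end{enumerate}
The following well-known fact is the simplest case of the argument in \cite[3.2, 3.3]{FL}.

\begin{lemma}
There exists $y\in\fb^*$ such that $\fb^y\cap[\fb,\fb]=0$.
\end{lemma}

\begin{proof}
Let $y$ be non-zero on $\g_\beta$ for each $\beta\in\beta_\pi$, and zero on $\h$ and on the other root spaces. Let $\mathfrak o$ be the sum of these other root spaces. By (1) and (2), $\Phi_y$ is non-degenerate on $\mathfrak o$, and $\mathfrak o$ is orthogonal to $\h\oplus\bigoplus_{\beta\in\beta_\pi}\g_\beta$. Both $\h$ and $\bigoplus\g_\beta$ are isotropic, and $\Phi_y(h,x_\beta)=\beta(h)y(x_\beta)$. Since $\beta_\pi$ is linearly independent, $\fb^y=\bigcap\ker\beta\subset\h$.
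\end{proof}

\subsection{The semicentre}\label{semicentre}
Let $w_0$ and $w_0'$ be the longest elements of the Weyl groups of $\pi$ and $\pi'$. Then $j=-w_0$ is an involution of $\pi$ and $i=-w_0'$ is an involution of $\pi'$. For $\alpha\notin\pi'$ one sets $i(\alpha)=j(ij)^r(\alpha)$, with $r\ge0$ minimal such that this root is not in $\pi'$. Let $E$ be the set of $\langle ij\rangle$-orbits in $\pi$.

Let $Sy(\p_{\pi'})$ be the subalgebra of $S(\p_{\pi'})$ generated by the semi-invariants. We use the following theorem of Fauquant-Millet and Joseph (\cite{FJ,J2}; see \cite[2.1]{FL}):
\[
\operatorname{trdeg}Sy(\p_{\pi'})=|E|.
\]
The orbit of $\alpha\notin\pi'$ is $\{\alpha,ij(\alpha),\dots,(ij)^r(\alpha)\}$, and $\alpha$ is its only element outside $\pi'$. Call a subset of $\pi'$ \emph{stable} if it is non-empty and preserved by both $i$ and $j$. Thus
\begin{equation}\label{count}
\text{if $\pi'$ has a stable subset, then}\quad\operatorname{trdeg}Sy(\p_{\pi'})>|\pi\setminus\pi'|.
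\end{equation}

\subsection{}\label{obstruction}
Write $\p_{\pi'}=\fl\oplus\m$, where $\fl\supset\h$ is the Levi factor and $\m$ the nilradical.

\begin{definition}
A subalgebra $\fc$ of $\g$ is \emph{standard} if, for some $\pi'$, it is the sum of $\m$ and an ideal of $\fl$. Its \emph{support} is $\pi''=\{\alpha\in\pi\mid\g_{-\alpha}\subset\fc\}$.
\end{definition}

Such a $\fc$ is an ideal of $\p_{\pi'}$. Its support is a union of connected components of $\pi'$, and $\fb+\fc=\p_{\pi''}$.

\begin{proposition}
The support $\pi''$ of a standard Frobenius subalgebra has no stable subset, where $i$ is now the involution attached to $\pi''$.
\end{proposition}

\begin{proof}
Set $\q=\p_{\pi''}$ and choose $y\in\q^*$ such that $\Phi_y$ is non-degenerate on $\fc$. Then $\q=\fc\oplus\s$, where $\s$ is the orthogonal of $\fc$ for $\Phi_y$. Since $\fc$ is an ideal, $\s$ is the stabilizer of $y|_\fc$ in $\q$. So $\s$ is a subalgebra, and it depends only on $y|_\fc$.

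Now $\s\cong\q/\fc$ is a Borel subalgebra of the reductive algebra $\p_{\pi'}/\fc$. Keeping $y|_\fc$ fixed, choose $y|_\s$ as in Lemma \ref{borel}. Then $\q^y$ is the kernel of $\Phi_y$ on $\s$, and it meets $[\s,\s]$ trivially. As $[\q,\q]\subset\fc\oplus[\s,\s]$, we obtain $\q^y\cap[\q,\q]=0$.

The orbit of $y$ under the derived group therefore has codimension $\dim\q-\dim[\q,\q]=|\pi\setminus\pi''|$ in $\q^*$. The derived group fixes $Sy(\q)$ pointwise, so $\operatorname{trdeg}Sy(\q)\le|\pi\setminus\pi''|$. Now apply \eqref{count}.
\end{proof}

\subsection{Sheets}\label{facts}
A sheet is an irreducible component of the set of elements of $\g$ whose orbits have a given dimension. The condition $\fc\cap\g^x=0$ is open in $x$. Hence a complement for one orbit of a sheet is a complement for its generic orbits. We also need three known results.
\begin{enumerate}
\item A generic element of a sheet has Jordan decomposition $s+e$, with $e$ a rigid nilpotent element of the Levi subalgebra $\g^s$ \cite{B}.
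\item For each orbit $\cO$ there is a nilpotent orbit $\cO_0$ of the same dimension whose elements are limits of sequences $t_nx_n$, with $x_n\in\cO$, $t_n\in\C^*$ and $t_n\to0$ \cite{BK}.
\item A nilpotent orbit $Ge$ is spherical if and only if $(\ad e)^4=0$. If one orbit of a sheet is spherical, then all of them are (\cite{P1}; see \cite[Section 4]{P2}).
\end{enumerate}

\section{The construction of a standard complement}
In this section we prove Theorem \ref{structure}. We begin with two lemmas on direct sums of subalgebras.

\subsection{}\label{isotropic}
\begin{lemma}
Let $\g=\fa_1\oplus\fa_2$, where the $\fa_k$ are subalgebras, and let $\psi\in\g^*$ vanish on $[\fa_1,\fa_1]$ and $[\fa_2,\fa_2]$. Then
\[
\g^\psi=(\fa_1\cap\g^\psi)\oplus(\fa_2\cap\g^\psi),\qquad \dim\fa_k\psi=\tfrac12\dim\g\psi .
\]
\end{lemma}

\begin{proof}
Each $\fa_k$ is isotropic for $\Phi_\psi$, so $\dim\fa_k\psi\le\frac12\dim\g\psi$. The dimensions of the two spaces $\fa_k\cap\g^\psi$ thus add up to at least $\dim\g^\psi$. Their sum is direct, so equality holds throughout.
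\end{proof}

\subsection{}\label{topology}
The next lemma uses the topological method familiar from Onishchik's work on decompositions of reductive groups \cite{On}.

\begin{lemma}
Let $L$ be a connected reductive group and let $\fr,\s$ be subalgebras of $\fl$ such that $\fl=\fr\oplus\Ad(l)\s$ for every $l\in L$. Then $\s$ has a complementary ideal in $\fl$.
\end{lemma}

\begin{proof}
Let $R,S$ be the simply connected complex Lie groups with Lie algebras $\fr,\s$. The group $R\times S$ acts on $L$ by left and right multiplication. All orbits are open and all stabilizers discrete. Hence the action is transitive, and the orbit map $R\times S\to L$ is a universal covering.

Write $\fl=\z\oplus\fl_1\oplus\dots\oplus\fl_k$, with $\z$ central and the $\fl_t$ simple. Choose maximal semisimple subalgebras of $\fr$ and $\s$, and let $A_\fr,A_\s$ be their sets of simple ideals. A simply connected complex Lie group is homotopy equivalent to a compact form of its maximal semisimple subgroup. Comparing the top non-zero homology groups of $R\times S$ and of the universal cover of $L$, we get
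\begin{equation}\label{dims}
\sum_{\fa\in A_\fr\sqcup A_\s}\dim\fa=\sum_t\dim\fl_t .
\end{equation}

The covering also induces an isomorphism on $\pi_3$, which is free abelian with one generator for each simple factor. The $(\fa,t)$ entry of its matrix vanishes if $\fa$ projects to zero in $\fl_t$. A non-zero term of the determinant therefore gives a bijection $\sigma:A_\fr\sqcup A_\s\to\{1,\dots,k\}$ such that each projection $\fa\to\fl_{\sigma(\fa)}$ is injective. By \eqref{dims} these projections are isomorphisms.

Again by \eqref{dims}, the surjection $\operatorname{rad}\fr\oplus\operatorname{rad}\s\to\z$ is bijective. Let $\z_0$ be the image of $\operatorname{rad}\fr$, and set $\mathfrak i=\z_0\oplus\bigoplus_{\fa\in A_\fr}\fl_{\sigma(\fa)}$. This is an ideal of dimension $\dim\fr$.

Suppose that $u=u_0+\sum_{\fa\in A_\s}u_\fa$ lies in $\mathfrak i$, where $u_0\in\operatorname{rad}\s$ and $u_\fa\in\fa$. Projecting to $\z$ gives $u_0=0$. For $\fa\in A_\s$, the other members of $A_\s$ commute with $\fa$, so they project to zero in $\fl_{\sigma(\fa)}$. Projecting $u$ to $\fl_{\sigma(\fa)}$ then gives $u_\fa=0$. Thus $\s\cap\mathfrak i=0$.
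\end{proof}

\subsection{The determinant of a complement}\label{det}
Let $X$ be homogeneous of dimension $N$, with invariant volume form $v$, and let $\fc$ be a complement for $X$. View the elements of $\g$ as vector fields on $X$. This gives a $G$-equivariant map
\[
D:\Lambda^N\g\to\C[X],\qquad z_1\wedge\dots\wedge z_N\mapsto v(z_1,\dots,z_N).
\]
Let $\eta$ span $\Lambda^N\fc$, and call $\varphi=D(\eta)$ the \emph{determinant} of $\fc$. For $z\in\fc$ one has $z\varphi=\chi(z)\varphi$, where $\chi(z)=\operatorname{tr}\ad_\fc z$. The set
\[
\Omega=\{x\in X\mid\varphi(x)\ne0\}=\{x\in X\mid\g=\fc\oplus\g^x\}
\]
is non-empty and connected. The connected Lie subgroup $C$ with Lie algebra $\fc$ preserves $\Omega$ and has only open orbits there. So $\Omega$ is a single $C$-orbit.

\begin{lemma}
There is a dominant weight $\lambda$ such that, for all $m\ge1$, the function $\varphi^m$ lies in the isotypic component of $\C[X]$ of highest weight $m\lambda$.
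\end{lemma}

\begin{proof}
An isotypic component $f$ of $\varphi^m$ is a $\fc$-eigenvector of weight $m\chi$, so $f/\varphi^m$ is constant on $\Omega$. Hence $\varphi^m$ is isotypic. Let $\lambda$ be the highest weight for $m=1$.

The translates of $\varphi$ span a non-zero $G$-module. After conjugating $\fc$ we may therefore assume that the component $\varphi_+$ of $\varphi$ of $\h$-weight $\lambda$ is non-zero. It is a highest weight vector. The component of $\varphi^m$ of weight $m\lambda$ is $\varphi_+^m$, which is a non-zero highest weight vector.
\end{proof}

We keep this choice of $\fc$ and $\varphi_+$. Let $\p=\fl\oplus\m$ be the parabolic subalgebra containing $\fb$ for which the roots of $\fl$ are those orthogonal to $\lambda$. Let $P,L,M$ be the corresponding groups.

\subsection{}\label{weight}
\begin{lemma}
The weight $\lambda$ is the sum of the roots of $\m$. Moreover $\p+\g^x=\g$ whenever $\varphi_+(x)\neq0$.
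\end{lemma}

\begin{proof}
Let $(e_a)$ be an orthonormal basis of $\g$ and set $u_a=(e_a\varphi)/\varphi$ on $\Omega$. Then
\[
\sum_a e_a^2\,\varphi^m=\Big(m^2\sum_a u_a^2+m\sum_a e_au_a\Big)\varphi^m .
\]
By Lemma \ref{det} the Casimir element acts on $\varphi^m$ by $(m\lambda,m\lambda+2\rho)$. Hence
\[
\sum_a u_a^2=(\lambda,\lambda),\qquad\sum_a e_au_a=(\lambda,2\rho).
\]

Consider the vector field $\Theta=\sum u_ae_a$ on $\Omega$. For $z\in\fc$ one has $zu_a=([z,e_a]\varphi)/\varphi$. Since $\sum e_a\otimes e_a$ is invariant, it follows that $\Theta$ commutes with $\fc$. Differentiating $\varphi=v(z_1,\dots,z_N)$ along $\Theta$, where $(z_k)$ is a basis of $\fc$, we obtain $\Theta\varphi=(\operatorname{div}_v\Theta)\varphi$. Now $\Theta\varphi/\varphi=\sum u_a^2$, while $\operatorname{div}_v\Theta=\sum e_au_a$ because the $e_a$ preserve $v$. Therefore
\[
(\lambda,\lambda)=(\lambda,2\rho).
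\]

The right hand side is the largest value of $(\lambda,\mu)$ for a weight $\mu$ of $\Lambda\g$. This value is reached exactly on the subspace $\Lambda^{\dim\m}\m\wedge\Lambda\fl$. So the component $\eta_+$ of $\eta$ of weight $\lambda$ belongs to that subspace. It is non-zero, since $D(\eta_+)=\varphi_+$.

Thus $\lambda$ and the sum of the roots of $\m$ differ by a combination of roots of $\fl$. Both are orthogonal to these roots, so they are equal. Finally $\eta_+\in\Lambda^N\p$. If $\varphi_+(x)\ne0$, the map $\p\to T_xX$ must therefore be surjective.
\end{proof}

\subsection{The logarithmic derivative}\label{logder}
For $f\in\C[X]$ and $f(x)\ne0$, define $\psi_f(x)\in\g^*$ by
\[
\psi_f(x)(z)=(zf)(x)/f(x).
\]
This form vanishes on $\g^x$. It is unchanged when $f$ is multiplied by a non-zero scalar, and $\psi_{gf}(gx)=g\psi_f(x)$ for $g\in G$. Since $\Omega$ is a $C$-orbit, all the pairs $(x,\psi_{g\varphi}(x))$, with $g\in G$ and $x\in g\Omega$, form a single $G$-orbit $W\subset X\times\g^*$.

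Extend $\lambda$ to $\g$ by zero on the root spaces, so that $\g^\lambda=\fl$.

\begin{lemma}
There exists $x\in X$ such that $(x,\lambda)\in W$, $\ \p+\g^x=\g$ and $\p\cap\g^x=\fl\cap\g^x$.
\end{lemma}

\begin{proof}
Let $K$ be a maximal compact subgroup of $G$. On a $K$-orbit which meets $\Omega$, choose a point $x_1$ where $|\varphi|$ is maximal, and set $\psi=\psi_\varphi(x_1)$. The real part of $\psi$ vanishes on the Lie algebra of $K$. Hence $\psi$ is semisimple and $G\psi$ is closed.

Take $x$ with $\varphi_+(x)\ne0$. The form $\psi_{\varphi_+}(x)$ agrees with $\lambda$ on $\p$, so it lies in $\lambda+\p^\perp=M\lambda$. Moving $x$ by an element of $M$, we may assume that $\psi_{\varphi_+}(x)=\lambda$.

The function $\varphi_+$ is a limit of scalar multiples of translates of $\varphi$, taken along a regular dominant one-parameter subgroup. Hence $(x,\lambda)$ lies in the closure of $W$. In particular $\lambda\in G\psi$, so $\dim\g\psi=2\dim\m$.

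The form $\psi$ restricts to the character $\chi$ on $\fc$ and to zero on $\g^{x_1}$. Lemma \ref{isotropic} gives
\[
\dim W=N+\dim\g^{x_1}\psi=N+\dim\m .
\]
On the other hand, the stabilizer of $(x,\lambda)$ is $\fl\cap\g^x$. It is contained in $\p\cap\g^x$, which has dimension $\dim\p-N$ by Lemma \ref{weight}. So the orbit of $(x,\lambda)$ has dimension at least $N+\dim\m$. Being in the closure of $W$, this orbit equals $W$. Equality of dimensions then gives $\fl\cap\g^x=\p\cap\g^x$.
\end{proof}

\subsection{}\label{precise}
Theorem \ref{structure} is contained in the following statement.

\begin{proposition}
There is a standard complement $\fc_0$ for $X$ which is an ideal of $\p$. Its determinant is a highest weight vector of weight $\lambda$.
\end{proposition}

\begin{proof}
Take $x$ as in Lemma \ref{logder}. After conjugating $\fc$ once more, we have $x\in\Omega$ and $\psi_\varphi(x)=\lambda$. By Lemma \ref{isotropic}, $\fl=\fr\oplus\s$ with $\fr=\fc\cap\fl$ and $\s=\g^x\cap\fl$. Moreover $\lambda=\chi$ on $\fr$ and $\lambda=0$ on $\s$.

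Let $e^\lambda$ be the character of $L$ with differential $\lambda$. The function $l\mapsto e^\lambda(l)\varphi(lx)$ on $L$ is invariant under $\fr$ on the left and under $\s$ on the right. So it is constant near the identity, hence constant. Thus $Lx\subset\Omega$, and consequently $\fr\cap\Ad(l)\s=0$ for all $l\in L$.

By Lemma \ref{topology}, $\fl=\mathfrak i\oplus\s$ for some ideal $\mathfrak i$. Set $\fc_0=\mathfrak i\oplus\m$. Then $\p=\fc_0\oplus(\p\cap\g^x)$ and $\p+\g^x=\g$, so $\g=\fc_0\oplus\g^x$. The line $\Lambda^N\fc_0$ is $\p$-stable, and its weight is $\lambda$ by Lemma \ref{weight}.
\end{proof}

\subsection{}\label{test}
For $\pi'\subset\pi$ write $\p_{\pi'}=\fl\oplus\m$, and let $\z$ be the centre of $\fl$. Let $\fk$ be the sum of $\m$ and some of the simple ideals of $\fl$. There are finitely many pairs $(\fk,\z)$ of this kind.

\begin{corollary}
An orbit $\cO$ is strange if and only if, for one of these pairs and for generic $x\in\cO$, one has $\fk\cap\g^x=0$ and $\fk+\z+\g^x=\g$.
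\end{corollary}

\begin{proof}
The two conditions say that $\fk\oplus\z_0$ is complementary to $\g^x$ for some subspace $\z_0\subset\z$. The spaces $\fk\oplus\z_0$ are exactly the standard subalgebras.
\end{proof}

\subsection{}
In Sections \ref{inner}--\ref{E6} we prove Theorem \ref{main}. Spherical orbits are strange by \ref{known}. So let $\cO$ be strange, and let $\fc$ be a standard complement for $\cO$, with support $\pi''$. Then $\pi''$ has no stable subset, by Proposition \ref{obstruction}. Since $\fc\subset\p_{\pi''}$, the group $P_{\pi''}$ has an open orbit in $\cO$. We must show that $\cO$ is spherical.

\section{Types $B$, $C$, $D_{2n}$, $E_7$, $E_8$, $F_4$ and $G_2$}\label{inner}
Here $j$ is the identity. If $\pi''$ were non-empty, it would be a stable subset of itself. Hence $\pi''=\emptyset$, so $\p_{\pi''}=\fb$ and $\cO$ is spherical. This proves Panyushev's conjecture.

\section{Type $D_{2n+1}$}

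\subsection{}\label{highest}
In types $D_r$ ($r\ge4$) and $E_6$, the normalizer of the highest root space $\g_\theta=\C x_\theta$ is $\p_{\pi\setminus\{\alpha_2\}}$. The roots of its nilradical form the Heisenberg set $H_\theta$.

\begin{lemma}
Let $\g$ be of type $D_r$, with $r\ge5$ odd, or of type $E_6$. If $P_{\pi\setminus\{\alpha_2\}}$ has an open orbit in an orbit $\cO$, then $\cO$ is spherical.
\end{lemma}

\begin{proof}
We may assume $\cO\ne\{0\}$. The polynomials $f(x)=((\ad x)^4x_\theta,x_\theta)$ and $(x,x_\theta)^2$ are semi-invariants of the same weight for this group. The second is non-zero on $\cO$, since $\cO$ spans $\g$. So $f(x)=c\,(x,x_\theta)^2$ on $\cO$ for some scalar $c$. Then $f(tx)=c\,t^2(tx,x_\theta)^2$ for $x\in\cO$, and $f$ vanishes on the nilpotent orbit $\cO_0$ of \ref{facts}(2).

Suppose that $\cO_0$ is not spherical. Then its closure contains the orbit of type $A_2$. Indeed, in type $D_r$ the two largest parts of its partition add up to at least $6$ by \ref{facts}(3), so the partition dominates $(3,3,1^{2r-6})$. In type $E_6$ the orbits $0,A_1,2A_1,3A_1$ are spherical, and every other orbit has $A_2$ in its closure \cite[Chapter 13]{C}.

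The orbit $A_2$ contains a principal nilpotent element $e$ of a root subalgebra $\mathfrak{sl}_3$. If $x_-$ is the lowest root vector of this subalgebra, then $((\ad e)^4x_-,x_-)\ne0$. As $x_-$ is conjugate to $x_\theta$, the polynomial $f$ is non-zero on $Ge$, a contradiction.

So $\cO_0$ is spherical. The function $x\mapsto\dim[\fb,x]$ is lower semicontinuous and invariant under scaling. Hence it takes the value $\dim\cO_0=\dim\cO$ at some point of $\cO$.
\end{proof}

\subsection{}
Let $\g$ be of type $D_r$, with $r=2n+1\ge5$. The involution $j$ exchanges $\alpha_{r-1}$ and $\alpha_r$ and fixes the other simple roots. Suppose that $\alpha_2\in\pi''$, and let $\Gamma$ be its connected component in $\pi''$.

If $\Gamma$ contains both or neither of $\alpha_{r-1},\alpha_r$, then $\Gamma$ is stable. Otherwise $\Gamma$ is a chain of at least three roots which ends in one of them. Removing its two ends leaves a stable subset. Both cases are impossible, so $\alpha_2\notin\pi''$. By Lemma \ref{highest}, $\cO$ is spherical.

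\section{Type $E_6$}\label{E6}
The involution $j$ exchanges $\alpha_1$ with $\alpha_6$ and $\alpha_3$ with $\alpha_5$, and fixes $\alpha_2$ and $\alpha_4$. By Lemma \ref{highest} it is enough to rule out $\alpha_2\in\pi''$. Assume that $\alpha_2\in\pi''$, and let $\Gamma$ be its connected component in $\pi''$.

\subsection{The support}
Since $\Gamma$ is not stable, it is not preserved by $j$. Up to the diagram automorphism, it is one of
\[
\{\alpha_2,\alpha_3,\alpha_4\},\qquad\{\alpha_1,\alpha_2,\alpha_3,\alpha_4\},\qquad\{\alpha_1,\alpha_2,\alpha_3,\alpha_4,\alpha_5\}.
\]
In the first and third cases $\{\alpha_4\}$ is stable. In the second case $\alpha_6\notin\pi''$, for otherwise $\{\alpha_1,\alpha_2,\alpha_6\}$ would be stable. Thus $\pi''=\{\alpha_1,\alpha_2,\alpha_3,\alpha_4\}$, which is of type $A_4$.

Let $\fa\cong\mathfrak{sl}_5$ be the corresponding simple subalgebra. Let $\m_5$ be the nilradical of $\p_5=\p_{\pi\setminus\{\alpha_5\}}$, and set $\fk=\fa\oplus\m_5$, an ideal of $\p_5$. As $\fc$ is standard, $\fk\subset\fc\subset\p_{\pi''}$. Here $\dim\fk=49$ and $\dim\p_{\pi''}=52$. Hence $\dim\cO$, being even, is $50$ or $52$.

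\subsection{The orbit}\label{E6orbit}
By \ref{facts} we may replace $\cO$ by the orbit of $s+e$, with $e$ rigid in $\g^s$, and keep the same $\fc$. One has $\dim\cO=\dim\g/\g^s+\dim[\g^s,e]$. The table lists the Levi subalgebras of codimension at most $52$, together with the dimensions of their rigid orbits (\cite[Chapter 7]{CM}, \cite{GE}).

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Type of $\g^s$&$E_6$&$D_5$&$A_5$&$D_4$&$A_4+A_1$&$A_4$\\ \hline
$\dim\g/\g^s$&$0$&$32$&$42$&$48$&$50$&$52$\\ \hline
Rigid orbits&$0,22,40,54$&$0,14,24$&$0$&$0,10,16$&$0$&$0$\\ \hline
\end{tabular}
\end{center}

So $e=0$ and $\g^s$ is of type $A_4+A_1$ or $A_4$. All Levi subalgebras of type $A_4$ are conjugate. Hence the stabilizer of every point of $\cO$ contains a conjugate of $\fa$.

\subsection{}
\begin{lemma}
One has $\fa\cap\Ad(g)\fk\ne0$ for all $g\in G$.
\end{lemma}

\begin{proof}
Let $\m_5^-$ be the nilradical opposite to $\m_5$. The condition is closed in $g$, the set $\exp(\m_5^-)P_5$ is dense in $G$, and $P_5$ normalizes $\fk$. So it suffices to show that a generic $w\in\m_5^-$ commutes with some non-zero $z\in\fa$, since then $z\in\fa\cap\Ad(\exp w)\fk$.

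As a module over $\fa=\mathfrak{sl}(V)$ one has $\m_5^-=\Lambda^2V\oplus\Lambda^2V\oplus V^*$. Write $w=(w_1,w_2,w_3)$. By Kronecker's normal form for a generic pencil of alternating forms, there is a basis of $V$ in which
\[
w_1=e_1\wedge e_3+e_2\wedge e_4,\qquad w_2=e_1\wedge e_4+e_2\wedge e_5.
\]
Set $U=\C e_1\oplus\C e_2$. The elements $z\in\fa$ with $zV\subset U$ and $zU=0$ form a space of dimension $6$. For such $z$ one has $zw\in\Lambda^2U\oplus\Lambda^2U\oplus U^\perp$, which has dimension $5$. So $zw=0$ for some $z\ne0$.
\end{proof}

By the lemma and \ref{E6orbit}, $\fc\cap\g^x\neq0$ for all $x\in\cO$. This contradiction completes the proof of Theorem \ref{main}.

\section{Type $A$}
Outside type $A$, Theorem \ref{sheets} follows from Theorem \ref{main} and \ref{facts}(3). Now let $\g=\mathfrak{sl}_n$. We show that a complement $\fc$ for one orbit of a sheet is a complement for all its orbits.

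\subsection{The family of orbits}\label{family}
Each sheet of $\mathfrak{sl}_n$ has the following description \cite{BK}. There is a parabolic subgroup $Q$ with Lie algebra $\fl_0\oplus\n_0$, where $\fl_0$ is block diagonal with centre $\z$. Set $Y=G\times_Q(\z+\n_0)$, and let $Y_t$ be the fibre of $Y\to\z$ over $t$. The image of $Y_t$ in $\g$ is the closure of an orbit $\cO_t$ of dimension $2d=\dim\g/\fl_0$, and the sheet is the union of the $\cO_t$. Call $t$ \emph{regular} if $\g^t=\fl_0$. Over the regular elements, $Y$ is a product with fibre $G/L_0$.

Scalar multiplication on $\z+\n_0$ grades $\C[Y]$. The fibre $Y_0=T^*(G/Q)$ has trivial canonical bundle, and it is proper and generically finite over an affine variety. By the Grauert--Riemenschneider theorem its structure sheaf has no higher cohomology. The Koszul complex then shows that $\C[Y]$ is a free graded $\C[\z]$-module and that $\C[Y]/\z^*\C[Y]=\C[Y_0]$.

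\subsection{The Pfaffian}\label{pfaffian}
By \ref{facts}, $\fc$ is a complement for $G/L_0$. Let $\lambda$, $\p$ and $\fc_0$ be given by Proposition \ref{precise} for $X=G/L_0$. Let $\Pf_\fc(x)$ be the Pfaffian of $\Phi_x$ on $\fc$. It is a homogeneous polynomial of degree $d$ on $\g$, and we pull it back to $Y$.

\begin{lemma}
There is a homogeneous polynomial $a$ on $\z$ such that $\fc$ is a complement for $\cO_t$ if and only if $a(t)\ne0$. The corresponding polynomial for $\fc_0$ has the same degree.
\end{lemma}

\begin{proof}
Highest weight vectors of weight $\lambda$ are $P$-semi-invariants, and $P$ has an open orbit in $G/L_0$. So the simple module of highest weight $\lambda$ occurs exactly once in $\C[G/L_0]$. By \ref{family}, its isotypic component in $\C[Y]$ is $\C[\z]\otimes V$. Here $V$ is simple, is homogeneous of some degree $d_0$, and restricts injectively to $Y_0$. The set of $t$ such that $V$ vanishes on $Y_t$ is a closed cone not containing $0$, so it is empty.

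For regular $t$, the restriction of $\Pf_\fc$ to $Y_t=G/L_0$ is a non-zero multiple of the determinant of $\fc$. Hence $\Pf_\fc=a\otimes f$, with $0\neq f\in V$ and $a$ homogeneous of degree $d-d_0$. The same holds for $\fc_0$, whose determinant has the same highest weight.
\end{proof}

It remains to prove that $a$ is constant.

\subsection{Two blocks}\label{two}
Suppose that $\dim\z=1$. By Lemma \ref{pfaffian} it is enough to show that $\fc_0$ is a complement for $\cO_0$.

Fix $t\ne0$ and $x\in\cO_t$ with $\g=\fc_0\oplus\g^x$. Then $\p=\fc_0\oplus\s$, where $\s=\p\cap\g^x$ is the stabilizer of $x|_\p$ in $\p$. Write $x|_\p=y+\sigma$ with $y(\s)=0$ and $\sigma(\fc_0)=0$. Since $\fc_0$ is an ideal and $x$ vanishes on $[\s,\s]$, the form $\sigma$ is a character of $\p$. Therefore $\p^y=\s$, and $y\in\s^\perp=(\ad\p)y$.

Thus $(\ad h)y=-y$ for some $h\in\p$, and the orbit $Py$ is a cone of dimension $2d$. As $Px$ is dense in $\cO_t$, restriction to $\p$ maps $\tau\cO_t$ into $\overline{Py}+\tau\sigma$ for every $\tau\neq0$. Letting $\tau\to0$, we see that it maps $\cO_0$ into $\overline{Py}$.

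The orbit $\cO_0$ consists of matrices of square zero, so it is spherical by \ref{facts}(3). Choose $e\in\cO_0$ with $\p+\g^e=\g$. Then $\Phi_e$ has rank $2d$ on $\p$, so the $P$-orbit of $e|_\p$ has dimension $2d$. It lies in $\overline{Py}$, hence equals $Py$. Since $P$ normalizes $\fc_0$, the form $\Phi_e$ is non-degenerate on $\fc_0$, as required.

\subsection{The general case}
We may assume that $\g=\fc\oplus\fl_0$. The polynomial $a$ does not vanish at regular points. If it is not constant, it therefore vanishes on a hyperplane where the eigenvalues of two blocks coincide. Let $t$ be a generic point of this hyperplane.

Then $\g^t=\g_1\oplus\g_2$, where $\g_1$ is the simple ideal obtained by merging the two blocks and $\g_2$ is an ideal contained in $\fl_0$. One has $\g^t=(\fc\cap\g^t)\oplus\fl_0$. So $\fc\cap\g^t$ projects isomorphically onto a subalgebra $\fc_1$ of $\g_1$, which is complementary to the two-block Levi subalgebra $\fl_0\cap\g_1$.

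By \ref{two}, $\g_1=\fc_1\oplus\g_1^e$ for some $e$ in the nilpotent orbit of the corresponding sheet of $\g_1$. Then $t+e\in\cO_t$, and its stabilizer $\g_1^e\oplus\g_2$ meets $\fc$ trivially. So $a(t)\ne0$, a contradiction. This proves Theorem \ref{sheets}.

\begin{example}
Theorem \ref{sheets} turns rigid configurations of subspaces into strange nilpotent orbits. For $k\ge2$, the group $PGL_k$ acts simply transitively on configurations of $k$ lines and a hyperplane in general position in $\C^k$. Equivalently, the Levi subgroup of $SL_{2k-1}$ with blocks $(k-1,1^k)$ has an open orbit, with finite stabilizer, in the Grassmannian of $k$-dimensional quotients of $\C^{2k-1}$. So a maximal parabolic subalgebra is a complement for the semisimple orbits of this sheet. Hence the nilpotent orbit with partition $(k+1,1^{k-2})$ is strange.
\end{example}

\end{document}
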